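# Exact Capacity of Photon-Counting Channels with Low Loss and Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Exact formulas are obtained for the capacity of optical channels with direct detection under an average-power constraint, when the sender may use arbitrary states of light. Previously, bounds, asymptotics and numerical values were known.

The capacity is determined, at all powers above any fixed positive level, for every phase-insensitive bosonic Gaussian channel sufficiently close to the identity. The same holds for lossy channels with dark current, and for general low-noise convolution channels with deletions and insertions. For pure loss, the range of validity of the formula is found exactly: it holds at every power if and only if the transmissivity is at least $2/3$.

Whenever the formula is established, the capacity-achieving distribution uses every photon number. Below transmissivity $1/2$, its support is shown to have small density. This is a counterpart of the discreteness theorem for the discrete-time Poisson channel, which is the high-loss limit of the model.

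## 1 Introduction

The discrete-time Poisson (DTP) channel describes laser pulses observed by a photon counter. Its capacity under an average-power constraint is unknown, and its capacity-achieving distribution is discrete [5, 15].

Laser pulses are not the best signals for a photon counter. A sender who may prepare any state of light should send states with a definite number $x$ of photons. Over a link of transmissivity $\eta$, the receiver then observes a binomial random variable with parameters $x$ and $\eta$. Thermal noise, amplification and dark current add further photons to the count. The capacity of this channel is the ultimate limit of direct detection, and the DTP channel is its limit as $\eta\to0$ with the received power fixed [13].

We determine this capacity when the loss and the noise are small.

### 1.1 Previous work

The study of photon-counting channels goes back to Gordon [10], and Bowen [2] analyzed the lossy channel at high power. D'Ariano and Sacchi [7] and Łukanowski and Jarzyna [13] computed its capacity numerically. With unrestricted joint measurements, the capacity of phase-insensitive Gaussian channels is known [8, 9]. To our knowledge, no exact formula was known for photon counting with any positive amount of loss.

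The same channels appear in the study of synchronization errors, where they are called mean-limited convolution channels. Cheraghchi [3] wrote down the unique candidate output distribution that meets the optimality conditions of the binomial channel with equality. He observed that the optimal input cannot have full support when this candidate is not normalizable. Cheraghchi and Ribeiro [6] constructed such candidates for two sticky channels. They pointed out that the remaining step towards an exact capacity is to realize a candidate as a channel output. For finite square channel matrices, this approach is due to Muroga [14]. Exact capacities of certain special sticky channels were recently found in [1, 12].

For the DTP channel, Cheraghchi and Ribeiro [5] gave closed-form upper bounds and proved Shamai's discreteness conjecture [15]. See [18] for recent work under a peak-power constraint.

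### 1.2 Our contributions and techniques

Our main result (Theorem 2) carries out the realization step for a general class of low-noise channels. It gives the exact capacity and the optimal input for thermal-loss channels, amplifiers, additive-noise channels and lossy channels with dark current. For most of these channels, the integral formulas for the conditional entropy used in [3, 6] are not available.

The difficulty is that inverting the channel amplifies irregularities exponentially in the photon number, and the channel must be inverted twice. We show that the conditional entropy agrees with a bounded analytic function up to an error that is exponentially small, at any prescribed rate. This property survives both inversions, and it forces the resulting input to be positive.

For pure loss, we write the candidate of [3] as the moment sequence of a random product over a Poisson process. This gives the sharp threshold for realizability (Theorem 8). Beyond the threshold, some photon numbers are never used. For $\eta<1/2$, the support has logarithmic density at most $\frac1\pi\arcsin\frac{\eta}{1-\eta}$ (Theorem 9).

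The noise level allowed in Theorem 2 is not made explicit, and the capacity of the DTP channel itself remains open.

Section 2 fixes notation and Section 3 recalls the duality argument. Sections 4 and 5 determine the capacity of low-noise and pure-loss channels. Section 6 studies the support of the optimal input. The entropy estimate is proved in Appendix A.

## 2 Notation

Logarithms are natural and $\mathbb N=\{0,1,\dots\}$. A *convolution channel* maps $x\in\mathbb N$ to
$$Y_x=D_0+D_1+\dots+D_x ,$$
where the $D_i\in\mathbb N$ are independent. The variable $D_0$ has generating function $\psi$, and each other $D_i$ has nonconstant generating function $\varphi$. Thus $\mathbb E[t^{Y_x}]=\psi(t)\varphi(t)^x$.

We write $W(y|x)=\Pr[Y_x=y]$, and $H(x)$ for the entropy of $Y_x$. The capacity at power $E>0$ is
$$C(E)=\sup_{\mathbb E[X]\le E}I(X;Y).$$
The corresponding output mean is $\mu=\varphi'(1)E+\psi'(1)$.

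A *Gaussian channel* with gain $\eta>0$ and noise $N\ge\max(0,\eta-1)$, followed by photon counting, has [16]
$$\varphi(t)=1-\frac{\eta(1-t)}{1+N(1-t)},\qquad \psi(t)=\frac1{1+N(1-t)}. \tag{1}$$
A *lossy channel with dark current* $\lambda\ge0$ has
$$\varphi(t)=1-\eta+\eta t,\qquad \psi(t)=e^{\lambda(t-1)},\qquad 0<\eta<1. \tag{2}$$
The *pure-loss channel* is (2) with $\lambda=0$.

These optical channels commute with phase rotations of each mode. Hence the joint law of the counts depends only on the joint law of the input photon numbers. It follows that $C(E)$ is the direct-detection capacity with arbitrary input states, including states entangled across channel uses.

## 3 The convex duality formulation

Given $g:\mathbb N\to\mathbb R$ and $q\in(0,1)$, put
$$Z(q)=\sum_{y\ge0}q^ye^{-g(y)},\qquad Q_q(y)=\frac{q^ye^{-g(y)}}{Z(q)},\qquad m(q)=\sum_y yQ_q(y).$$
The following is the argument of [3, 14].

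**Lemma 1.** *Suppose that $g$ is bounded below, that $g(y)\le(\frac12+o(1))\log y$, and that*
$$\mathbb E[g(Y_x)]=H(x)\quad\text{for all }x\in\mathbb N. \tag{3}$$
*Then*
$$C(E)\le \overline C(E):=\min_{0<q<1}\big(\log Z(q)-\mu\log q\big). \tag{4}$$
*The minimum is attained at the unique $q=q(E)$ with $m(q)=\mu$. An input of mean at most $E$ attains $\overline C(E)$ if and only if its output is $Q_{q(E)}$, and there is at most one such input.*

*Proof.* We have $Z(q)<\infty$ for $q<1$, and $Z(1^-)=\infty$. So $m$ increases continuously from $0$ to $\infty$. The expression in (4) is convex in $\log q$ with derivative $m(q)-\mu$, which identifies the minimizer.

By (3), $D_{\sf KL}(Y_x\|Q_q)=\log Z(q)-\mathbb E[Y_x]\log q$. Averaging over $X$ gives
$$I(X;Y)=\log Z(q)-\mathbb E[Y]\log q-D_{\sf KL}(Y\|Q_q).$$
This proves the bound and the condition for equality. Finally, the output determines the input, since $\mathbb E[t^Y]=\psi(t)\,\mathbb E[\varphi(t)^X]$. ∎

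## 4 The capacity of low-noise channels

### 4.1 The capacity formula

Consider a sequence of convolution channels with parameters $\epsilon\to0^+$ and
$$\varphi(t)=t+\epsilon a_\epsilon(t).$$
We assume that $\varphi$ and $\psi$ are analytic on discs whose radii tend to infinity, and that $a_\epsilon\to a$ and $\psi\to1$ locally uniformly on $\mathbb C$. Write $a(t)=\sum_j a_jt^j$. Then $a(1)=0$, and $a_j\ge0$ for $j\ne1$.

The sequence is *admissible* if one of the following holds.

1. Both deletions and insertions occur at order $\epsilon$. That is, $a_0>0$ and $a_j>0$ for some $j\ge2$.
2. All the channels have the form (1), with $\epsilon=1-\eta+2N$.
3. All the channels have the form (2), with $\epsilon=1-\eta$.

In case 2 we have
$$\varphi(t)-t=\frac{(1-\eta+N)(1-t)+N(t^2-t)}{1+N(1-t)}. \tag{5}$$
Thus $a_0+a_2>0$ in all three cases. From now on, "for small $\epsilon$" means far enough along the sequence.

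On any fixed disc, for small $\epsilon$, the function $\varphi$ has an analytic inverse $\chi(z)=z+O(\epsilon)$ and $\psi$ has no zeros. Define the *inverse channel* $V$ and the function $g$ by
$$\sum_{x\ge0}V(x|y)z^x=\frac{\chi(z)^y}{\psi(\chi(z))},\qquad g(y)=\sum_{x\ge0}V(x|y)H(x). \tag{6}$$
For the Gaussian channel, the first series equals
$$\frac{\eta\,\big(\eta-(1+N)(1-z)\big)^y}{\big(\eta-N(1-z)\big)^{y+1}}.$$

**Theorem 2.** *Fix an admissible sequence and $E_0>0$. For small $\epsilon$, the following holds for all $E\ge E_0$, with $g$ as in (6):*
$$C(E)=\min_{0<q<1}\Big(\log\sum_{y\ge0}q^ye^{-g(y)}-\mu\log q\Big).$$
*The unique capacity-achieving input is*
$$P(x)=\sum_{y\ge0}Q_{q(E)}(y)V(x|y), \tag{7}$$
*and $P(x)>0$ for every $x\in\mathbb N$.*

**Corollary 3.** *For every $E_0>0$ there is $\epsilon_0>0$ such that the conclusion of Theorem 2 holds for all channels (1) with $0<|\eta-1|+N\le\epsilon_0$, and for all channels (2) with $1-\eta+\lambda\le\epsilon_0$.*

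*Proof.* Otherwise there is a sequence of counterexamples of one of the two types that tends to the identity. By (5), it has an admissible subsequence, which contradicts Theorem 2. ∎

**Remark 4.** A lower limit on $E$ is necessary when $N>0$ or $\lambda>0$. If $C(E)=\overline C(E)$ along a sequence $E\to0$, then the identity in the proof of Lemma 1 shows that $Q_{q(E)}$ tends to the law of $D_0$. That law would then equal some $Q_q$. This is impossible, because $D_0$ is geometric or Poisson, whereas $g$ is unbounded and $o(y)$ by (11) below.

### 4.2 Regularity of the conditional entropy

For a positive integer $x_0$, put $\tau=\epsilon x_0$ and
$$\Delta(\delta)=\{z\in\mathbb C:|z-x_0|<\delta x_0\}.$$
We call $f:\mathbb Z\to\mathbb R$ *$(\delta,M,K)$-regular at $x_0$, with approximant $F$,* if:

- $|f(x)|\le Me^{|x-x_0|/2}$ for all $x\in\mathbb Z$;
- $F$ is analytic on $\Delta(\delta)$ and $|F|\le M$ there;
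- $|f-F|\le Me^{-K\tau}$ at the integers in $\Delta(\delta)$.

Functions on $\mathbb N$ are extended by zero to the negative integers.

By independence,
$$0\le H(x+1)-H(x)\le H(D_1). \tag{8}$$
Cauchy's estimate gives $\Pr[D_1=j]=O(\epsilon2^{-j})$ for $j\ne1$. Hence $H(D_1)\to0$, and in the same way $H(0)\to0$.

**Lemma 5.** *Fix an admissible sequence and $K>0$. There are $\delta\in(0,\frac12)$, $M$ and $\tau_0\ge1$ such that, for small $\epsilon$, the function $H-H(x_0)$ is $(\delta,M,K)$-regular at every $x_0\ge\tau_0/\epsilon$.*

The proof is in Appendix A. It is essential that $K$ can be arbitrarily large.

### 4.3 Signed kernels near the identity

Let $A$ and $B$ be analytic on the annulus $e^{-1}\le|t|\le e$. Suppose that $A(1)=B(1)=0$, $|A|\le\Lambda$ and $|B|\le1$, where $\Lambda\ge1$. Define a signed kernel $u_x$ and an operator $U$ by
$$\sum_{k\in\mathbb Z}u_x(k)t^k=e^{\epsilon xA(t)+B(t)},\qquad (Uf)(x)=\sum_k u_x(k)f(x+k). \tag{9}$$
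Then $\sum_ku_x(k)=1$. Cauchy's estimate on $|t|=e^{\pm1}$ gives
$$|u_x(k)|\le e^{\Lambda\epsilon x+1-|k|},\qquad |u_x(k)|\le\big(e^{\Lambda\epsilon x+\max|B|}-1\big)e^{-|k|}\quad(k\ne0). \tag{10}$$

**Lemma 6.** *Given $\Lambda$, $M$, $K$ and $\delta<\frac12$, there is a constant $C$ with the following property for small $\epsilon$. Let $f$ be $(\delta,M,K)$-regular at $x_0\ge1/\epsilon$, with approximant $F$. Then there is an analytic $\tilde F$ on $\Delta(\delta/8)$ such that*
$$|\tilde F-F|\le C(\epsilon+e^{-K\tau})\quad\text{on }\Delta(\delta/8),$$
$$|Uf-\tilde F|\le Ce^{-(K-2\Lambda)\tau}\quad\text{at the integers in }\Delta(\delta/8).$$

*Proof.* Let $r=\delta x_0=\delta\tau/\epsilon$ and $n=\lceil2K\tau\rceil$. Let $p$ be the Taylor polynomial of $F$ at $x_0$ of degree $n$. Its $j$-th coefficient is at most $Mr^{-j}$ in modulus. So on $|z-x_0|\le r/2$,
$$|p|\le2M,\qquad |F-p|\le M2^{-n}\le Me^{-K\tau}.$$
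For $s\ge0$ we have $s^j\le2^{-j}e^{2sj}$. Hence, for all $z$ and small $\epsilon$,
$$|p(z)|\le2Me^{2n|z-x_0|/r}\le2Me^{|z-x_0|/2}.$$

Let $\alpha_j(z)$ be the coefficient of $s^j$ in $\exp(\epsilon zA(e^s)+B(e^s))$, and put
$$\tilde F(z)=\sum_{j=0}^n\alpha_j(z)p^{(j)}(z).$$
For $x\in\mathbb N$ we have $\alpha_j(x)=\sum_ku_x(k)k^j/j!$. Therefore $\tilde F(x)=(Up)(x)$.

By the Schwarz lemma, the exponent has modulus at most $3\Lambda\tau|s|$ when $|s|\le1$ and $|z|\le2x_0$. Cauchy's estimate on $|s|=j/(n+3\Lambda\tau)$ then gives
$$|\alpha_j(z)|\le\big(e(n+3\Lambda\tau)/j\big)^j\qquad(1\le j\le n).$$
Also $|p^{(j)}(z)|\le2Mj!\,(4/r)^j$ for $|z-x_0|\le r/4$. So the $j$-th term of $\tilde F$ is at most $2M(C\epsilon)^j$. Since $\alpha_0=1$, the first claim follows.

For an integer $x\in\Delta(\delta/8)$,
$$Uf(x)-\tilde F(x)=\sum_ku_x(k)(f-p)(x+k).$$
If $|k|\le r/4$, then $|(f-p)(x+k)|\le2Me^{-K\tau}$. By (10), these terms contribute at most $Ce^{(2\Lambda-K)\tau}$. For the other terms, $|(f-p)(x+k)|\le3Me^{r/16+|k|/2}$. They contribute at most $Ce^{2\Lambda\tau-r/16}$, and $r/16\ge K\tau$ for small $\epsilon$. ∎

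### 4.4 Proof of Theorem 2

Fix $q_0\in(0,1)$ with $q_0/(1-q_0)<E_0/2$. All estimates below are uniform in $q\in[q_0,1)$. Put $c(y)=e^{-g(y)}$, and let $P$ be given by (7) with $q$ in place of $q(E)$.

**The two inversions.** By (6), $g=U_1H$, where $U_1$ has the form (9) with generating function
$$(\chi(t)/t)^x/\psi(\chi(t)).$$
Its kernel vanishes when $x+k<0$.

Substituting $z=\varphi(w)$ in Cauchy's formula for (6) gives
$$V(x|x+k)=\frac1{2\pi i}\oint_{|w|=1}w^kG_x(w)\frac{dw}w,\qquad G_x(w)=\frac{\varphi'(w)}{\psi(w)}\Big(\frac w{\varphi(w)}\Big)^{x+1}.$$
It follows that
$$P(x)=\frac{q^xG_x(1/q)}{Z(q)}\,(U_2c)(x),$$
where $U_2$ has the form (9) with generating function $G_x(1/(qt))/G_x(1/q)$. The factor in front of $U_2c$ is positive.

For both operators, $\max|B|\to0$ and $|A|\le\Lambda$, with $\Lambda$ independent of $\epsilon$ and $q$. We apply Lemma 5 with $K=4\Lambda+1$.

**The function $g$ is close to $H$.** Let $\tau=\epsilon x_0\ge\tau_0$. Apply Lemma 6 to $U_1$ and $H-H(x_0)$. We obtain a uniformly bounded analytic function $\tilde F$ on $\Delta(\delta/8)$ such that
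$$|g-H(x_0)-\tilde F|\le Ce^{-(2\Lambda+1)\tau}$$
at the integers of that disc. We also obtain $|g(x_0)-H(x_0)|\le C(\epsilon+e^{-\tau})$.

If instead $\epsilon x$ is bounded, then (8) and (10) give
$$|g(x)-H(x)|\le H(D_1)\sum_k|k|\,|u_x(k)|=o(1).$$
The two estimates together show that
$$\sup_x|g(x)-H(x)|\to0. \tag{11}$$

**Positivity for large $x$.** By (8), (11) and the previous step, the function $e^{H(x_0)}c$ is $(\delta/8,M',2\Lambda+1)$-regular at $x_0$ for a constant $M'$. Its approximant is $e^{-\tilde F}$. Applying Lemma 6 to $U_2$ yields
$$e^{H(x_0)}(U_2c)(x_0)=e^{H(x_0)-g(x_0)}+O(\epsilon+e^{-\tau}).$$
By (11), there is a constant $\tau_1$ such that this is positive when $\epsilon x_0\ge\tau_1$ and $\epsilon$ is small.

**Positivity for the remaining $x$.** Let $\epsilon x\le\tau_1$, and let $u_x$ be the kernel of $U_2$. Then
$$\frac{(U_2c)(x)}{c(x)}=1-\sum_{k<-x}u_x(k)+\sum_{k\ge-x}u_x(k)\Big(\frac{c(x+k)}{c(x)}-1\Big).$$
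By (10), the first sum is $O\big((\epsilon x+\max|B|)e^{-x}\big)=o(1)$. By (8) and (11), $|g(x+k)-g(x)|\le o(1)(1+|k|)$ for $k\ge-x$. So (10) shows that the second sum is $o(1)$ as well. Thus $P(x)>0$ for every $x$.

**The hypotheses of Lemma 1.** From (6),
$$\sum_yW(y|x)\sum_{x'}V(x'|y)z^{x'}=\varphi(\chi(z))^x=z^x.$$
By (8) and (10), $\sum_{x'}|V(x'|y)|H(x')=O((1+y)e^{\Lambda\epsilon y})$, which is integrable against $W(\cdot|x)$. Fubini's theorem now gives (3).

The growth conditions on $g$ follow from (11) and the standard bound
$$0\le H(x)\le\tfrac12\log\big(2\pi e(\operatorname{Var}Y_x+\tfrac1{12})\big).$$

**The output of $P$ is $Q_q$.** Cauchy's estimate on $|z|=3/4$ gives $|V(x|y)|\le2(4/3)^x$ for all $y$. For $|t|\le1/2$ and small $\epsilon$ we have $|\varphi(t)|\le0.6$. So we may exchange sums to obtain
$$\psi(t)\sum_xP(x)\varphi(t)^x=\sum_yQ_q(y)\,\chi(\varphi(t))^y=\sum_yQ_q(y)t^y.$$
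Since $P\ge0$, comparing coefficients shows that $P$ is a probability distribution with output $Q_q$.

Finally, $g\to0$ pointwise and $g\ge-1$, so $m(q_0)\to q_0/(1-q_0)$. The output mean at power $E_0$ tends to $E_0$. Hence $q(E)\ge q_0$ for all $E\ge E_0$ when $\epsilon$ is small, and Lemma 1 completes the proof. ∎

## 5 The capacity of the pure-loss channel

In this section and the next, $Y_x$ is binomial with parameters $x$ and $\eta$, and $d=1-\eta$.

### 5.1 An integral representation

Let $\kappa(t)=-1/\log(1-t)$ for $0<t<1$, and $\kappa(t)=0$ for $t\ge1$. Put
$$\omega(v)=\kappa(v)-\kappa(v/\eta)-\kappa(v/d),\qquad 0<v<1.$$
The integrals below are a rearrangement of those in [3, 4, 11]. What we need from them is the sign of $\omega$.

**Lemma 7.** *The function $\omega$ is bounded and nonnegative, and $\omega(0^+)=\frac12$. Moreover,*
$$H(x)=\int_0^1\big(1-(1-v)^x\big)\,\omega(v)\frac{dv}v, \tag{12}$$
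*and the unique solution of (3) is*
$$g(y)=\int_0^1\big(1-(1-v/\eta)^y\big)\,\omega(v)\frac{dv}v. \tag{13}$$

*Proof.* The function $f(t)=t\kappa(t)$ is nonincreasing, and $f(t)=1-t/2+O(t^2)$ at $0$. The claims about $\omega$ follow from
$$v\,\omega(v)=f(v)-\eta f(v/\eta)-df(v/d).$$

We use the classical identity $\log n!=\int_0^1(nt-1+(1-t)^n)\kappa(t)\,dt/t$. For a binomial variable $S$ with parameters $x$ and $p$, it gives
$$\mathbb E[\log S!]=\int_0^1\big(xv-1+(1-v)^x\big)\kappa(v/p)\frac{dv}v.$$
Up to a term linear in $x$,
$$H(x)=\mathbb E[\log Y_x!]+\mathbb E[\log(x-Y_x)!]-\log x!.$$
So (12) holds up to a term linear in $x$. Both sides of (12) are $O(\log x)$, so that term vanishes.

Since $\mathbb E[(1-v/\eta)^{Y_x}]=(1-v)^x$, the function (13) solves (3). The solution is unique because $W$ is triangular with positive diagonal. ∎

### 5.2 The sharp threshold

Assume $\eta\ge\frac12$. Then $g\ge0$ and $g(y)=(\frac12+o(1))\log y$, so Lemma 1 applies.

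Let $\{v_i\}$ be a Poisson process on $(0,1)$ with intensity $\omega(v)\,dv/v$. Since $\mathbb E\sum_iv_i<\infty$, the product
$$T=\prod_i(1-v_i/\eta)$$
converges almost surely, and it lies in $[-d/\eta,1]$. The exponential formula for Poisson processes and (13) give
$$e^{-g(y)}=\mathbb E[T^y]. \tag{14}$$

Put
$$q_c=\frac{\eta(2\eta-1)}{2(1-\eta)^2}.$$
Then $q_c\ge1$ exactly when $\eta\ge\frac23$. Let $E_c=\infty$ in that case, and let $E_c=m(q_c)/\eta$ otherwise, with $m(0)=0$.

**Theorem 8.** *Let $\frac12\le\eta<1$ and $0<q<1$. Then $Q_q$ is a channel output distribution if and only if $q\le q_c$. Consequently, for every $0<E\le E_c$, and for every $E>0$ when $\eta\ge\frac23$,*
$$C(E)=\min_{0<q<1}\Big(\log\sum_{y\ge0}q^ye^{-g(y)}-\eta E\log q\Big),$$
*with $g$ given by (13). The unique capacity-achieving input is*
$$P(x)=\frac1{Z(q)}\,\mathbb E\left[\frac{\eta\,(qT)^x}{(\eta+qdT)^{x+1}}\right],\qquad q=q(E), \tag{15}$$
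*and $P(x)>0$ for every $x\in\mathbb N$.*

*Proof.* Write
$$b_0=d/\eta,\qquad r(t)=\frac{qt}{\eta+qdt},\qquad \Phi_x(t)=\frac{\eta\,r(t)^x}{\eta+qdt}.$$
The denominators are positive on $[-b_0,1]$, and $r$ is increasing there with $r(1)<1$.

By (14), $Q_q$ has generating function $\mathbb E[(1-qTw)^{-1}]/Z(q)$. An input with this output must therefore have generating function
$$\frac1{Z(q)}\,\mathbb E\left[\frac1{1-qT(z-d)/\eta}\right].$$
Its Taylor coefficients at $0$ are given by (15). So (15) is the only possible input.

Put $\rho=(\eta+qd)/(\eta-qdb_0)$. Then
$$\frac{|r(-b_0)|}{r(1)}=b_0\rho=\frac{d(\eta+qd)}{\eta^2-qd^2}.$$
Hence $b_0\rho\le1$ if and only if $q\le q_c$.

Write $T=T_+T_-$, where $T_+$ collects the points $v_i<\eta$ and $T_-$ the points $v_i>\eta$. The two factors are independent, and $T_+\in(0,1]$. The number of points above $\eta$ is Poisson with mean $\nu=\int_\eta^1\kappa(v)\,dv/v<\infty$. Each such point contributes a factor in $(-b_0,0)$.

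*Suppose that $q\le q_c$.* For even $x$, (15) is clearly positive. Let $x$ be odd. For $0<a\le1$ and $0<b\le b_0$,
$$\frac{|\Phi_x(-ab)|}{\Phi_x(a)}=b^x\Big(\frac{\eta+qda}{\eta-qdab}\Big)^{x+1}\le b\rho^2(b\rho)^{x-1}\le\frac b{b_0^2}.$$

We have $\Pr[T_-=1]=e^{-\nu}$. Summing over odd numbers of points gives
$$\mathbb E\big[|T_-|\mathbf 1_{T_-<0}\big]=e^{-\nu}\sinh\nu',$$
where
$$\nu'=\int_\eta^1\Big(\frac v\eta-1\Big)\kappa(v)\frac{dv}v\le\frac1{\log2}\int_0^{b_0}\frac{b\,db}{1+b}\le\frac{b_0^2}{2\log2}.$$
By convexity, $\sinh\nu'\le b_0^2\sinh\frac1{2\log2}<0.8\,b_0^2$. Discarding the nonnegative contribution of $0<T_-<1$, we obtain
$$\mathbb E[\Phi_x(T)]\ge e^{-\nu}\Big(1-\frac{\sinh\nu'}{b_0^2}\Big)\mathbb E[\Phi_x(T_+)]>0.$$

Moreover, $|r(T)|\le r(1)<1$. So for $|w|\le1$ we may sum the geometric series:
$$\sum_xP(x)(d+\eta w)^x=\frac{\mathbb E[(1-qTw)^{-1}]}{Z(q)}.$$
Thus $P$ is a probability distribution with output $Q_q$, and Lemma 1 gives the capacity.

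*Suppose that $q>q_c$.* Choose $b<b_0$ with $|r(-b)|>r(1)$. We claim that $\Pr[T<-b]>0$.

With positive probability, there is exactly one point above $\eta$ and it is close to $1$. Independently, $T_+$ is close to $1$ with positive probability. Indeed, for small $\delta$ there may be no points in $(\delta,\eta)$, while the points below $\delta$ have expected sum $O(\delta)$. This proves the claim.

For odd $x$, the positive part of $\mathbb E[\Phi_x(T)]$ is $O(r(1)^x)$. The negative part is at least a constant times $|r(-b)|^x$. So (15) is negative for large odd $x$. ∎

## 6 The shape of capacity-achieving distributions

For the pure-loss channel, an optimal input exists at every power. Indeed, the inputs of mean at most $E$ form a compact set in total variation, and mutual information is continuous on this set.

We use the standard optimality conditions ([3, Theorem 1]; see also [5, Appendix B]). If $P$ is optimal and has output $Q$, then there are $\nu_0\in\mathbb R$ and $\nu_1\ge0$ such that
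$$s(x):=\nu_0+\nu_1x+H(x)+\mathbb E[\log Q(Y_x)]\ge0\qquad(x\in\mathbb N). \tag{16}$$
Equality holds on $\operatorname{supp}(P)$, and $P$ has mean $E$ if $\nu_1>0$.

If $s$ vanishes on all of $\mathbb N$, then triangularity of $W$ gives
$$-\log Q(y)=g(y)+\nu_0+\nu_1y/\eta. \tag{17}$$

**Theorem 9.** *Let $P$ be capacity-achieving for the pure-loss channel at power $E>0$.*

1. *If $\frac12\le\eta<\frac23$ and $E>E_c$, then $C(E)<\overline C(E)$ and $P$ does not have full support.*
2. *If $\eta<\frac12$, then*
$$\limsup_{R\to\infty}\frac1{\log R}\sum_{x\in\operatorname{supp}(P),\ 1\le x\le R}\frac1x\ \le\ \frac1\pi\arcsin\frac\eta{1-\eta}.$$

*Proof.* In the first case $q(E)>q_c$, so the strict inequality follows from Lemma 1 and Theorem 8. If $P$ had full support, then (17) would hold. Since $Z(1^-)=\infty$, this forces $\nu_1>0$ and $Q=Q_{q(E)}$, which contradicts Theorem 8.

Now let $\eta<\frac12$. Every $y$ is a mode of $Y_x$ for some $x\le(y+1)/\eta$, and then $W(y|x)\ge1/(x+1)$. So (16) gives
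$$|\log Q(y)|=O((1+y)^2).$$
On the other hand, $|g(y)|$ grows exponentially along even $y$. This follows from (13), because $\omega>0$ and $|1-v/\eta|>1$ near $v=1$. Hence (17) fails, and $s$ is not identically zero.

Fix $1<r<d/\eta$. Then
$$\mathbb E[\log Q(Y_x)]=\frac1{2\pi i}\oint_{|t|=r}(d+\eta t)^x\sum_{y\ge0}\frac{\log Q(y)}{t^{y+1}}\,dt.$$
On this contour, $d+\eta t$ is nonzero and has argument at most $\theta=\arcsin(\eta r/d)$ in modulus. By (12), $H$ extends analytically to $\operatorname{Re}z>0$, with $|H(z)|=O(|z|)$.

Consequently, $f(z)=s(z+1)$ is analytic and of exponential type on $\operatorname{Re}z\ge0$, and it is not identically zero. It satisfies
$$|f(\pm iy)|=O((1+y)e^{\theta y})\qquad(y\ge0).$$
Carleman's formula [17, §3.7], applied to the zeros $z_n$ of $f$ in this half-plane, gives
$$\sum_{1<|z_n|<R}\Big(\frac1{|z_n|}-\frac{|z_n|}{R^2}\Big)\cos(\arg z_n)\le\frac1{2\pi}\int_1^R\Big(\frac1{y^2}-\frac1{R^2}\Big)\log|f(iy)f(-iy)|\,dy+O(1).$$
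The right side is at most $\frac\theta\pi\log R+O(1)$. On the left, keep only the zeros $x-1$ with $x\in\operatorname{supp}(P)$. Letting $r\to1$ proves the claim. ∎

For small $\eta$, the bound allows on average about one mass point per $\pi$ units of received intensity $\eta x$. Theorems 8 and 9 thus locate the transition between optimal inputs of full support and the sparse inputs familiar from the DTP channel.

## Appendix A: Proof of Lemma 5

Positive constants $c$ and $C$ may change from line to line. They do not depend on $\epsilon$ or $x_0$. Put
$$L(s)=\epsilon^{-1}\log\big(e^{-s}\varphi(e^s)\big),\qquad b(s)=\log\psi(e^s).$$
On any fixed vertical strip, these functions are analytic and $2\pi i$-periodic for small $\epsilon$. Uniformly on the strip, $b\to0$ and
$$L(s)\to L_\infty(s)=\sum_{j\ne1}a_j\big(e^{(j-1)s}-1\big).$$

For real $\sigma$ and complex $\zeta,\xi$, define
$$p_\sigma(\zeta,\xi)=\frac1{2\pi}\int_{-\pi}^{\pi}\exp\Big(\tau\zeta L(\sigma+i\theta)-\tau\xi(\sigma+i\theta)+b(\sigma+i\theta)\Big)d\theta.$$
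When $k=\tau\xi$ is an integer, this does not depend on $\sigma$. We then denote it by $p(z,k)$, where $z=x_0\zeta$.

The function $p(z,k)$ is entire in $z$, and $p(x,k)=\Pr[Y_x=x+k]$ for $x\in\mathbb N$. Fourier inversion gives $\sum_kp(z,k)=1$. Since $\operatorname{Re}L(\sigma+i\theta)\le L(\sigma)$, we also have
$$|p(z,k)|\le C\exp\big(\tau(L(\sigma)-\xi\sigma+C|\zeta-1|)\big)\qquad(|\sigma|\le1). \tag{18}$$

### A.1 A saddle-point estimate

**Lemma 10.** *For every $S$ there are $h_0$, $C$ and $\tau_0$ such that the following holds for small $\epsilon$. If $|\sigma|\le S$, $\tau\ge\tau_0$, $|\zeta-1|\le h_0$ and $|\xi-L'(\sigma)|\le h_0$, then*
$$p_\sigma(\zeta,\xi)=\tau^{-1/2}\exp\big(-\tau\zeta I(\xi/\zeta)+r(\zeta,\xi)\big).$$
*Here $I(v)=vs-L(s)$, where $s$ is the solution of $L'(s)=v$ near $\sigma$. The function $r$ is analytic, bounded by $C$, and real for real arguments.*

*Proof.* Let
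$$G(s,\theta)=\frac{L(s+i\theta)-L(s)-i\theta L'(s)}{\theta^2}=-\int_0^1(1-u)L''(s+iu\theta)\,du.$$
For $L_\infty$, real $|s|\le S$ and $|\theta|\le\pi$,
$$\operatorname{Re}G(s,\theta)\le-(a_0e^{-s}+a_2e^s)\frac{1-\cos\theta}{\theta^2}\le-c.$$
By uniform convergence and continuity, $\operatorname{Re}(\zeta G(s,\theta))\le-c/2$ for $L$, provided that $s$ is near $\sigma$ and $\zeta$ is near $1$. In particular, $L''(\sigma)\ge c$. So $L'(s)=\xi/\zeta$ has an analytic solution $s=\sigma+O(h_0)$.

Move the contour to $s+i[-\pi,\pi]$. On the two connecting segments, the real part of the exponent is below its value at $s$ by at least $c\tau$, if $h_0$ is small. On the new contour, the exponent equals
$$-\tau\zeta I(\xi/\zeta)+\tau\zeta\theta^2G(s,\theta)+b(s+i\theta).$$
Laplace's method gives
$$p_\sigma(\zeta,\xi)=e^{-\tau\zeta I(\xi/\zeta)}\,e^{b(s)}\big(2\pi\tau\zeta L''(s)\big)^{-1/2}\big(1+O(\tau^{-1/2})\big)$$
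uniformly. Taking logarithms proves the lemma. ∎

### A.2 Absence of zeros

**Lemma 11.** *For every $R$ there are $\delta$ and $\tau_0$ such that the following holds for small $\epsilon$ and $\tau\ge\tau_0$. For each integer $|k|\le R\tau$, the function $p(\cdot,k)$ either vanishes identically or has no zeros in $\Delta(\delta)$.*

*Proof.* In case 1, $L_\infty'$ maps $\mathbb R$ onto $\mathbb R$. So there is a bounded $\sigma$ with $L'(\sigma)=k/\tau$, and Lemma 10 applies.

In case 2, put $\beta=N/(1+N)$ and $\gamma=(1+N-\eta)/(\eta-N)$. Up to a nonvanishing factor, $p(z,k)$ is the coefficient of $t^k$ in
$$(1+\gamma/t)^z(1-\beta t)^{-z-1}.$$
For $j\ge0$, the coefficients of $t^j$ and $t^{-j}$ are
$$\beta^j\binom{z+j}{j}f_z(\beta\gamma)\qquad\text{and}\qquad\gamma^j\binom zj f_{z-j}(\beta\gamma),$$
where $f_y(u)={}_2F_1(-y,\,y+j+1;\,j+1;\,-u)$. This function satisfies
$$\big(u^{j+1}(1+u)f_y'\big)'=y(y+j+1)\,u^jf_y,\qquad f_y(0)=1.$$

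Suppose that $f_y(u_0)=0$ for some $u_0>0$. Multiplying the equation by $\overline{f_y}$ and integrating over $(0,u_0)$ shows that $y(y+j+1)$ is a negative real number. This is impossible when $\operatorname{Re}y>0$.

On $\Delta(\frac12)$ we have $\operatorname{Re}z>x_0/2>R\tau\ge j$ for small $\epsilon$. So neither the binomial coefficients nor the hypergeometric factors vanish there.

In case 3, we expand $(1+\gamma/t)^ze^{\lambda t}$, with $\gamma=(1-\eta)/\eta$. The two coefficients are
$$\frac{\lambda^j}{j!}f_z(\lambda\gamma)\qquad\text{and}\qquad\gamma^j\binom zjf_{z-j}(\lambda\gamma),$$
where now $f_y(u)={}_1F_1(-y;\,j+1;\,-u)$. This function satisfies $(u^{j+1}e^uf_y')'=y\,u^je^uf_y$, and the same argument applies. ∎

### A.3 The analytic approximant

Taking $\sigma=\pm1$ in (18) gives $|p(z,k)|\le e^{C\tau-|k|}$ on $\Delta(\frac12)$. Also $-p\log p\le\sqrt p$ for $0\le p\le1$. We may therefore choose $R>|L'(0)|+1$ so large that
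$$\sum_{|k|>R\tau}\sqrt{|p(z,k)|}\le e^{-K\tau}\qquad\text{on }\Delta(\tfrac12).$$

Take $\delta$ as in Lemma 11; it will be decreased below. On $\Delta(\delta)$ define
$$F_0(z)=-\sum_{|k|\le R\tau}p(z,k)\log p(z,k).$$
Terms that vanish identically are omitted, and each logarithm is taken real at $x_0$. Then $F_0$ is analytic, and $|F_0-H|\le e^{-K\tau}$ at the integers of the disc.

It suffices to prove that
$$F_0(z)=\tfrac12\log\tau+O(1)\qquad\text{on }\Delta(\delta/2). \tag{19}$$
Indeed, $F_0-H(x_0)$ is then the required approximant, and the global growth condition follows from (8).

Let $\xi_0=L'(0)$. Fix a small $h>0$, and then take $\delta$ small compared with $h^2$. Choose half-integers
$$k_-\le\tau(\xi_0-h),\qquad k_+\ge\tau(\xi_0+h),$$
each within $1$ of the stated bound. Let $J$ be the set of integers between them.

**Terms outside $J$.** Let $k\notin J$. Apply (18) with $\sigma$ a small constant multiple of $h$, having the sign of $k/\tau-\xi_0$. For large $\tau$, this gives $|p(z,k)|<\vartheta:=e^{-c\tau}$ on $\Delta(\delta)$.

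For $|k|\le R\tau$, the function $w=\log(\vartheta/p(\cdot,k))$ has positive real part and is real at $x_0$. By the Herglotz representation, on $\Delta(\delta/2)$ we have
$$|w|\le3w(x_0)\le9\operatorname{Re}w.$$
Hence $|p\log p|\le\vartheta(|\log\vartheta|+4)$. These terms contribute $O(1)$ to $F_0$.

The same bounds show that $\sum_{k\in J}p(z,k)=1+O(\tau e^{-c\tau})$.

**Terms in $J$.** Use Lemma 10 with $\sigma=0$. For complex $k=\tau\xi$, put
$$w(k)=-\tau\zeta I(\xi/\zeta)+r(\zeta,\xi),\qquad f(k)=\tau^{-1/2}w(k)e^{w(k)}.$$
For $k\in J$ we have $-p\log p=\frac12p\log\tau-f(k)$. So (19) follows once we show that $\sum_{k\in J}f(k)=O(1)$.

We have
$$I(v)=\frac{(v-\xi_0)^2}{2L''(0)}+O(|v-\xi_0|^3).$$
Therefore, for $\xi=\xi_0+u+iv$ with $|u|\le2h$ and $|v|\le h$,
$$|f(k)|\le C\tau\exp\big(-\tau(cu^2-Cv^2-C\delta)\big), \tag{20}$$
with constants independent of $h$ and $\delta$.

Consider the rectangle $k_-\le\operatorname{Re}k\le k_+$, $|\operatorname{Im}k|\le h\tau$. Let $\Gamma_+$ and $\Gamma_-$ be the upper and lower halves of its boundary, both oriented from $k_-$ to $k_+$. By the residue theorem,
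$$\sum_{k\in J}f(k)=\int_{k_-}^{k_+}f(k)\,dk+\int_{\Gamma_+}\frac{f(k)\,dk}{e^{-2\pi ik}-1}+\int_{\Gamma_-}\frac{f(k)\,dk}{e^{2\pi ik}-1}.$$
On $\Gamma_\pm$, the reciprocal of the denominator has modulus at most $2e^{-2\pi\tau|v|}$. On these paths, either $|u|\ge h$ or $|v|=h$. By (20) and the choice of $h$ and $\delta$, the last two integrals are exponentially small in $\tau$.

In the first integral, move the path to $\xi=\zeta(\xi_0+u)$ with $-h\le u\le h$. The connecting segments lie within $O(\delta+1/\tau)$ of $\xi_0\pm h$, so they are negligible by (20).

On the new path, $w=-\tau\zeta I(\xi_0+u)+O(1)$. Here $cu^2\le I(\xi_0+u)\le Cu^2$ and $\operatorname{Re}\zeta\ge\frac12$. The integral is therefore at most
$$C\tau^{1/2}\int_{\mathbb R}(1+\tau u^2)e^{-c\tau u^2}du=O(1).$$
This proves (19), and with it Lemma 5. ∎
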